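\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem*{theorem}{Theorem}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\title{Conformal parametrisations for hadronic form factors\\ with arbitrarily many thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existing conformal expansions of hadronic form factors reach the edge of their disc of convergence at the first inelastic threshold, if not earlier.
Here, we construct a variable that maps all $2^N$ Riemann sheets of $N$ two-particle channels, with their real left-hand cuts removed, onto the unit disc.
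It consists of $N+1$ nested square roots.
The resulting expansion converges geometrically across all $N$ thresholds and gives access to the poles on every sheet.
Its rate is optimal whenever each left-hand cut reaches the preceding threshold, as is the case for $\pi\pi$, $K\bar K$, and $\eta\eta$.
We extend the construction to unequal masses and give the map for one channel with a circular cut in closed form.
\end{abstract}

\section{Introduction}

Form factors (FFs) describe how hadrons couple to external currents.
They are measured for real values of the squared invariant mass $s$, whereas resonances are defined by poles on unphysical Riemann sheets.
Since most resonances couple to several channels, their model-independent extraction calls for a parametrisation that remains valid across several thresholds and on the sheets behind them.

The standard $z$-expansion~\cite{Meiman,Okubo,BGL,BCL} maps only the physical sheet into the unit disc.
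Balz, Herren, Kubis, Mutke, and Reboud~\cite{Balz} recently introduced two variables, $\zeta$ and $\psi$, that bring the second sheet into the disc as well and account for its left-hand cut (LHC).
The variable $\psi$ also resolves one inelastic threshold, and has since been used to extract the $\rho(770)$ pole from $\tau$-decay data in the elastic region~\cite{HNR}.
However, the whole inelastic region lies on the circle $|\psi|=1$, and the sheet adjacent to it lies outside.
More than two channels, as well as unequal masses, were left open in Ref.~\cite{Balz}.

The obstacle to including more channels appears to be topological.
The Riemann surface of $N$ channel momenta has genus $1+(N-3)2^{N-2}$.
Three channels thus lead to a torus~\cite{Weidenmueller}, whose uniformisation requires elliptic functions even when the LHCs are ignored~\cite{Yamada}.

Here, we show that the LHCs remove this obstacle.
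The LHC of a heavy channel typically ends just below its own threshold, and therefore covers the lighter thresholds on all sheets on which it is present.
What remains of the surface is a disc for every $N$, and its Riemann map is elementary.
The variables $\zeta$ and $\psi$ turn out to be the case $N=1$ of this map.
Already for $N=2$, it moves the inelastic region and the two missing sheets into the disc.

We begin in Sec.~\ref{sec:structure} with the analytic structure of coupled-channel FFs.
The new map and the associated expansion are presented in Sec.~\ref{sec:map} and extended to unequal masses in Sec.~\ref{sec:unequal}.
Section~\ref{sec:conclusions} contains our conclusions, and the longer proofs are given in the appendices.

\section{Analytic structure of coupled-channel form factors}
\label{sec:structure}

We consider $N$ channels of two stable hadrons, with thresholds
\begin{equation}
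 0<s_1<\dots<s_N<\Lambda\le\infty\,.
\end{equation}
Further intermediate states may contribute above $\Lambda$, where we make no assumption on the discontinuity.
As in Ref.~\cite{Balz}, multi-particle states below that point and anomalous thresholds are not considered.

Let $F=(F_1,\dots,F_N)^T$ collect the FFs.
Let $t$ be the symmetric matrix of partial waves, with the centrifugal factors divided out, and let $t_j$ be its $j$-th column.
We write the phase-space factors and their continuations as
\begin{equation}
 \sigma_j(s)=h_j(s)\sqrt{s-s_j}\,,\qquad \bar\sigma_j(s)=h_j(s)\sqrt{s_j-s}\,,
\end{equation}
so that $\bar\sigma_j(s\pm i\epsilon)=\mp i\sigma_j(s)$ for $s>s_j$.
For two particles of equal mass in the $l$-th partial wave, $h_j=(s-s_j)^l/\sqrt s$.
The symbol $\sqrt{\phantom{s}}$ always denotes the principal root.
Our input consists of the following standard properties.
\begin{itemize}
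 \item[(i)] $F$ is analytic in $\CC\setminus[s_1,\infty)$, up to finitely many real bound-state poles, and obeys Schwarz reflection.
 \item[(ii)] The same holds for $t_j$, except for an additional cut $(-\infty,\lambda_j]$ with $\lambda_j<s_j$. The function $h_j$ is analytic off that cut and real for $s>\lambda_j$.
 \item[(iii)] $F$ and $t_j$ are locally H\"older continuous up to both rims of $[s_1,\Lambda)$, in the case of $t_j$ for $s>\lambda_j$. There, their values at $s\pm i\epsilon$ obey two-particle unitarity,
 \begin{equation}\label{eq:unitarity}
  F^+=G\,F^-\,,\qquad t_j^+=G\,t_j^-\,,\qquad G=1+2i\sum_{k:\,s_k<s}\sigma_k\,t_k^+e_k^T\,,
 \end{equation}
 where the $e_k$ are the unit vectors. The continuous phase of $\det G$ is bounded.
\end{itemize}
Left- and right-hand cuts are allowed to overlap.
Property (ii) is appropriate when the two particles within each channel have the same mass, and will be relaxed in Sec.~\ref{sec:unequal}.

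\subsection{The cut Riemann surface}

A point of the $2^N$-sheeted surface is a tuple $p=(s,q_1,\dots,q_N)$ with $q_j^2=s_j-s$.
A local coordinate is given by $q_j$ at $s=s_j$, and by $s$ elsewhere.
We label each sheet by the set $A$ of channels with $\Re q_j<0$.
The sheets $(11)$, $(21)$, $(22)$, and $(12)$ of Ref.~\cite{Balz} are thus $\emptyset$, $\{1\}$, $\{1,2\}$, and $\{2\}$.
On the physical axis, $q_j=-i\sqrt{s-s_j}$ for open channels and $q_j>0$ for closed ones.

On the sheet $A$, the FFs are given by
\begin{equation}\label{eq:FA}
 F_A=M_A^{-1}F\,,\qquad M_A=1-2\sum_{j\in A}\bar\sigma_j\,t_je_j^T\,.
\end{equation}
They consequently inherit the LHC of every channel in $A$.
For the scalar pion FF, for example, the LHC ends at $s=0$ on the sheet $(21)$, but at $4M_K^2-4M_\pi^2$ on the sheets $(22)$ and $(12)$.
We therefore set
\begin{equation}\label{eq:ell}
 \ell_1=\lambda_1\,,\qquad \ell_j=\max(\lambda_j,s_{j-1})\quad\text{for }j\ge2\,,
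\end{equation}
and define the cut surface
\begin{equation}\label{eq:X}
 X=\Bigl\{p:\ s\notin[\Lambda,\infty)\ \text{ and }\ q_j\notin\bigl(-\infty,-\sqrt{s_j-\ell_j}\,\bigr]\ \text{ for all }j\Bigr\}\,.
\end{equation}
It contains every non-real point of every sheet, as well as the physical axis below $\Lambda$, including the thresholds.
In Appendix~\ref{app:continuation}, we derive Eq.~\eqref{eq:FA} and show that $F$ is meromorphic on $X$.

We say that the cuts are \emph{interlaced} if
\begin{equation}\label{eq:interlaced}
 \lambda_j\ge s_{j-1}\qquad\text{for all }j\ge2\,.
\end{equation}
In this case $\ell_j=\lambda_j$, and Eq.~\eqref{eq:X} removes nothing but the LHCs and the cuts above $\Lambda$.
Otherwise, Eq.~\eqref{eq:ell} prolongs some of the LHCs.
Additional cuts are then unavoidable for any one-to-one map onto a disc, as we show at the end of Appendix~\ref{app:map}.

\subsection{Existing expansions}
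\label{sec:existing}

Several variables resolve part of this structure.
\begin{itemize}
 \item The $z$-expansion can be supplemented by resonance poles~\cite{Kirk}, but these lie outside its disc.
 \item Kato's variable~\cite{Kato} uniformises two thresholds, and the elliptic variable of Ref.~\cite{Yamada} three. Neither accounts for LHCs.
 \item Three channels and a left-hand branch point were treated in Ref.~\cite{Surovtsev} by means of an approximate model of the eight-sheeted surface.
 \item The Laurent--Pietarinen method~\cite{Svarc} adds one series per branch point, each evaluated on its unit circle above that point.
 \item The coupled-channel effective-range expansion of Ref.~\cite{Wu} includes one-particle-exchange LHCs, for non-relativistic kinematics and non-overlapping cuts.
 \item The $\psi$-expansion~\cite{Balz,HNR}, $F_i=\mathcal P(\psi)\sum_na_n\psi^n$ with a rational prefactor $\mathcal P$, contains the sheets $\emptyset$ and $\{1\}$ in its disc.
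\end{itemize}

The last of these is closest to our work.
It has two limitations that no choice of $\mathcal P$ can cure.
Firstly, suppose that its radius of convergence exceeded 1.
Then $F_i$ would be meromorphic at $\psi=1$.
Since $(1-\psi)^2\sim1/s$, it would behave as a pure power of $\sqrt{-s}$ for $s\to-\infty$.
This is incompatible with logarithmic asymptotics, such as the $1/[s\log(-s)]$ fall-off of the pion vector FF~\cite{FJ,LB}.
For such FFs, the series therefore diverges wherever $|\psi|>1$, in particular on the sheet $(22)$, and it does not converge geometrically at any physical $s\ge s_2$.

Secondly, polynomials in $\psi$ that are refitted at each order may still describe two-channel data well, but they cannot converge geometrically on an interval containing a third threshold.
Indeed, by the Bernstein--Walsh theorem~\cite{Walsh}, a function that is approximated uniformly on an arc by polynomials of degree $n$, with error $\mathcal O(r^n)$ and $r<1$, is analytic in a neighbourhood of that arc.
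As $\psi$ is regular at $s_3$, the FF would have no branch point there.

\section{A conformal expansion on all sheets}
\label{sec:map}

\subsection[The w-map]{The $\boldsymbol w$-map}

We unfold the thresholds from the heaviest to the lightest.
Suppose that the channels $k,\dots,N$ have been unfolded, and that the resulting cut surface is a disc.
Because $s_{k-1}\le\ell_k$, the next threshold lies on a cut on each unphysical sheet of this surface, and so occurs in the disc only once.
A double cover of a disc with a single branch point is again a disc, and one square root uniformises it.
The new LHC merely lengthens a slit that is already present.

This leads to the recursion
\begin{equation}\label{eq:recursion}
 y_N=\frac{q_N}{\sqrt{1-s/\Lambda}}\,,\qquad
 y_{k-1}=\pm\sqrt{\frac{y_k-\alpha_k}{y_k+\beta_k}}\qquad\text{for }k=N,\dots,2\,.
\end{equation}
The sheet enters through a single rule: $\Im y_k$ has the sign of $\Im q_k$, and if $q_k$ is real, $y_k$ has the sign of $q_k$.
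The constants are positive values of $y_k$ on the physical sheet,
\begin{equation}\label{eq:constants}
 \alpha_k=y_k(s_{k-1})\,,\qquad\beta_k=y_k(\ell_k)\,,\qquad\gamma_k=y_k(-\infty)\,,
\end{equation}
so each of them is known by the time it is needed.
We complete the map with
\begin{equation}\label{eq:w}
 u=\sqrt{\frac{1-y_1/\gamma_1}{1+y_1/\beta_1}}\,,\qquad w=\frac{u_0-u}{u_0+u}\,,
\end{equation}
where $u_0$ is the value of $u$ at a freely chosen point $s_0\le s_1$ of the physical sheet, and $1/\infty=0$ is understood.

\begin{theorem}
For every $N$, the variable $w$ maps $X$ conformally and one-to-one onto the disc $|w|<1$, and $s$ is a rational function of $w$ of degree $2^{N+1}$.
Under the assumptions (i)--(iii), each FF is a meromorphic function of $w$ in this disc, with $F_i(w^*)=F_i(w)^*$.
\end{theorem}

The proof is given in Appendices~\ref{app:map} and~\ref{app:continuation}.
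The inverse map is the same on all sheets and reads
\begin{equation}\label{eq:inverse}
 u=u_0\,\frac{1-w}{1+w}\,,\quad
 y_1=\frac{1-u^2}{1/\gamma_1+u^2/\beta_1}\,,\quad
 y_k=\frac{\alpha_k+\beta_k\,y_{k-1}^2}{1-y_{k-1}^2}\,,\quad
 s=\frac{s_N-y_N^2}{1-y_N^2/\Lambda}\,.
\end{equation}
Iterated square roots are a classical tool of conformal mapping~\cite{Henrici}, and they are used in Ref.~\cite{Balz} to open successive LHCs of a single channel.
The new observation is that, when applied to the thresholds in descending order, finitely many of them uniformise the whole multi-channel surface $X$.

For $N=1$ and $\lambda_1=s_-$, the surface $X$ is the part covered by $|\zeta|<1$ if $\Lambda=\infty$, and by $|\psi|<1$ if $\Lambda=s_\text{in}$, in the notation of Ref.~\cite{Balz}.
All three variables tend to 1 for $s\to-\infty$ on the physical sheet.
For a common expansion point, uniqueness of the Riemann map thus gives
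\begin{equation}\label{eq:special}
 w\big|_{N=1,\,\Lambda=\infty}=\zeta\,,\qquad w\big|_{N=1,\,\Lambda=s_\text{in}}=\psi\,.
\end{equation}
The first new case is $N=2$.
For $\Lambda=\infty$, it is obtained by inserting
\begin{equation}
 y_1=\pm\sqrt{\frac{q_2-\sqrt{s_2-s_1}}{q_2+\sqrt{s_2-\ell_2}}}\,,\qquad\gamma_1=1
\end{equation}
into Eq.~\eqref{eq:w}.

\subsection{The parametrisation and its convergence}
\label{sec:series}

Choose any $R<1$.
By the theorem, a FF has finitely many poles $w_r$ with $|w_r|\le R$, which are real or come in conjugate pairs.
Factoring them out with their multiplicities, in the manner of Refs.~\cite{Kirk,Balz}, we obtain
\begin{equation}\label{eq:series}
 F_i=\mathcal P(w)\sum_{k=0}^\infty a_kw^k\,,\qquad\mathcal P(w)=\prod_{|w_r|\le R}\frac1{w-w_r}\,,\qquad a_k\in\RR\,.
\end{equation}
Cauchy's estimate gives $|a_k|\le C_R/R^k$, with $C_R=\max_{|w|=R}|F_i/\mathcal P|$.
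Hence, for $|w|<R$,
\begin{equation}\label{eq:error}
 \Bigl|\frac{F_i}{\mathcal P}-\sum_{k=0}^na_kw^k\Bigr|\le\frac{C_R}{1-|w|/R}\,\Bigl(\frac{|w|}R\Bigr)^{n+1}\,.
\end{equation}
Every compact subset of $X$ lies in $|w|<R$ for some $R<1$.
The expansion therefore converges uniformly and geometrically on any closed bounded interval of the physical axis below $\Lambda$, however many thresholds it contains.
The same is true in a neighbourhood of any given pole in $X$, so that the residues converge geometrically too.
If $X$ contains only finitely many poles and all are included in $\mathcal P$, Eq.~\eqref{eq:error} holds for every $R<1$.
Note that $\mathcal P$ must contain all poles with $|w_r|\le R$, including those on remote sheets.

The rate can be compared with that of other variables by the argument of Ciulli and Fischer~\cite{CF}; see Ref.~\cite{CD} for its extension to Riemann surfaces.
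Let $\xi$ map a proper subdomain of $X$ conformally onto the unit disc, with the same expansion point.
Then $w\circ\xi^{-1}$ maps the disc into itself, fixes the origin, and is not onto.
By Schwarz's lemma, $|w|<|\xi|$ away from the origin.
In particular, for $N\ge2$ and $s_\text{in}=s_2$,
\begin{equation}\label{eq:schwarz}
 |w|<|\psi|\qquad\text{wherever }0<|\psi|<1\,.
\end{equation}
The expansion parameter is thus reduced even in the spacelike and elastic regions.
For interlaced cuts, a further reduction is only possible by continuing through a LHC or through the cut above $\Lambda$.

Nor can the rate be improved by resumming the series.
The two functions $\pm w^{n+1}$ are bounded by 1 on $X$ and agree up to order $n$.
Any method that reconstructs such functions from their first $n+1$ Taylor coefficients therefore has a worst-case error of at least $|w|^{n+1}$.
Plain truncation attains this up to the factor $1/(1-|w|)$.

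The refinements of Refs.~\cite{BCL,HNR} carry over.
Since $w$ is a local coordinate at each threshold, the absence of the terms $q_k,q_k^3,\dots,q_k^{2l-1}$ at $s_k$ is a set of linear conditions on the coefficients.
A power-like fall-off can be factored out using $(1-w)^2\sim1/s$ for finite $\Lambda$, or $(1-w)^4\sim1/s$ for $\Lambda=\infty$.

\subsection{Application to the scalar pion form factor}

Consider the channels $\pi\pi$, $K\bar K$, and $\eta\eta$, with $s_j=4m_j^2$.
The exchange of a state of mass $M$ produces a branch point of $t_{ij}$ where the momentum transfer in the forward or backward direction equals $M^2$, i.e., at
\begin{equation}
 s=4m_i^2-\frac{(M^2+m_i^2-m_j^2)^2}{M^2}\,.
\end{equation}
This decreases with $M$ for $M^2>|m_i^2-m_j^2|$, so the lightest exchange determines the end of the cut.
For the diagonal elements, $M=2M_\pi$ gives $s_j-s_1$.
For $\pi\pi\to K\bar K,\eta\eta$, the value $M=m_i+m_j$ gives zero, and for $K\bar K\to\eta\eta$, $M=M_K+M_\pi$ gives $0.68\,\mathrm{GeV}^2$.
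In units of $\mathrm{GeV}^2$, we thus have
\begin{equation}\label{eq:numbers}
 (s_1,s_2,s_3)=(0.078,\,0.983,\,1.201)\,,\qquad(\lambda_1,\lambda_2,\lambda_3)=(0,\,0.905,\,1.123)\,.
\end{equation}
The cuts are interlaced, and $w$ is the optimal variable in the sense of Sec.~\ref{sec:series}.

We take $\Lambda=\infty$ and $s_0=0$.
With the two channels $\pi\pi$ and $K\bar K$, the constants are $\alpha_2=0.951$, $\beta_2=0.279$, $\beta_1=0.178$, and $\gamma_1=1$.
With all three, they are $\alpha_3=0.467$, $\beta_3=0.279$, $\alpha_2=0.665$, $\beta_2=0.306$, $\beta_1=0.105$, and $\gamma_1=0.506$.
Table~\ref{tab:moduli} lists the expansion parameters at the poles considered in Ref.~\cite{Balz} and at three inelastic energies within the fit range used there.
The $f_0(980)$ pole on the sheet $(22)$, which has $|\psi|>1$, now lies inside the disc.
The values are larger for $N=3$ than for $N=2$, which is the cost of resolving the $\eta\eta$ cusp.

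\begin{table}[t]
 \centering
 \begin{tabular}{lcccc}
  \toprule
  point & sheet & $|\psi|$ & $|w|$, $N=2$ & $|w|$, $N=3$\\
  \midrule
  $f_0(500)$, $\sqrt s=(0.457-0.279i)\,\mathrm{GeV}$ & $\{1\}$ & $0.64$ & $0.58$ & $0.60$\\
  $f_0(980)$, $\sqrt s=(0.996-0.025i)\,\mathrm{GeV}$ & $\{1\}$ & $0.93$ & $0.72$ & $0.79$\\
  $f_0(980)$, $\sqrt s=(0.977-0.060i)\,\mathrm{GeV}$ & $\{1,2\}$ & $1.22$ & $0.84$ & $0.92$\\
  \midrule
  $s=4M_K^2$ & physical & $1$ & $0.75$ & $0.82$\\
  $s=4M_\eta^2$ & physical & $1$ & $0.69$ & $0.87$\\
  $s=1.5\,\mathrm{GeV}^2$ & physical & $1$ & $0.67$ & $0.76$\\
  \bottomrule
 \end{tabular}
 \caption{Expansion parameters for $s_0=0$.
 The pole positions~\cite{GarciaMartin,Mao} and their values of $\psi$ are those quoted in Ref.~\cite{Balz}.
 The last two columns follow from inserting Eq.~\eqref{eq:numbers} into Eqs.~\eqref{eq:recursion}--\eqref{eq:w}; no fit is involved.}
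 \label{tab:moduli}
\end{table}

\subsection{Parametrisation of coupled-channel partial waves}
\label{sec:waves}

In Ref.~\cite{Balz}, the elastic partial wave is obtained from the FF on two sheets.
With all sheets in the disc, this idea extends to the full matrix $t$.
Assume that there are no bound states.
Appendix~\ref{app:continuation} then provides a function $d$, the Jost determinant, that is holomorphic on $X$ and whose values on the different sheets satisfy $d_A/d_\emptyset=\det M_A$.
Evaluating the determinants for $A=\{j\}$ and $A=\{i,j\}$ yields the Le~Couteur--Newton relations~\cite{LeCouteur,Newton}
\begin{equation}\label{eq:LCN}
 t_{jj}=\frac1{2\bar\sigma_j}\Bigl(1-\frac{d_{\{j\}}}{d_\emptyset}\Bigr)\,,\qquad
 t_{ij}^2=\frac{d_{\{i\}}d_{\{j\}}-d_\emptyset\,d_{\{i,j\}}}{4\bar\sigma_i\bar\sigma_j\,d_\emptyset^2}\quad(i\ne j)\,.
\end{equation}
For physical $s<\Lambda$ and open channels $i$ and $j$, all points entering these relations belong to $X$.
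The theorem now implies that a single real series,
\begin{equation}
 d=\sum_{k=0}^\infty c_kw^k\,,
\end{equation}
converges in the whole disc and determines the scattering matrix up to the signs of its off-diagonal elements.

No pole factor is needed, so the number of resonances does not have to be specified in advance.
They appear as zeros of $d$.
By Hurwitz's theorem, these are precisely the points inside the disc at which zeros of the partial sums accumulate.
Likewise, $dF_i$ is holomorphic on $X$, so that each FF is a ratio of two series converging in the whole disc.
Reversing the momenta of all open channels sends $w$ to $w^*$, and hence any real truncation preserves $|\det S|=1$.
The remaining unitarity conditions above $s_2$ have to be imposed separately in a fit.

\section{Beyond equal masses}
\label{sec:unequal}

\subsection{Complex left-hand cuts}
\label{sec:complex}

For unequal masses, the LHCs extend into the complex plane~\cite{MacDowell,KS}.
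In (ii) and (iii), we then replace $\lambda_j$ by $\ell_j$ and the half-lines by closed sets $K_1\subset\dots\subset K_N$ that enclose the cuts.
We take them to be symmetric under complex conjugation, with $K_j\cap\RR=(-\infty,\ell_j]$ and $\ell_j<s_j\le\ell_{j+1}$, and require the complement of $K_j$ in the upper half-plane to be connected and simply connected.
Let $X_K$ be obtained from $X$ by deleting the points with $s\in K_j$ and $\Re q_j<0$ for some $j$.
It still contains the entire physical sheet, including the semileptonic region, and the physical axis below $\Lambda$.

Appendix~\ref{app:continuation} applies without change, so $F$ is meromorphic on $X_K$.
In Appendix~\ref{app:unequal}, we show that $w(X_K)$ is a simply connected plane domain.
Let $g$ be its Riemann map with $g(0)=0$ and $g'(0)>0$, which is real on the real axis by symmetry.
The expansions of Secs.~\ref{sec:series} and~\ref{sec:waves}, including the bound~\eqref{eq:error}, then hold on $X_K$ with $w$ replaced by $g(w)$.
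We have no closed form for $g$ in general, but finding it is an ordinary planar mapping problem, for which convergent algorithms exist~\cite{Henrici}.

\subsection{The circular cut}

The map can be given explicitly in the case proposed for future work in Refs.~\cite{Balz,HNR}: one channel with masses $m>m'$ and an inelastic threshold at $\Lambda$.
With $\Delta=m^2-m'^2$, the cuts are enclosed in
\begin{equation}
 K_1=\{|s|\le\Delta\}\cup(-\infty,\ell_1]\,,\qquad\Delta\le\ell_1<s_1\,.
\end{equation}
For $K\pi$, one has $\ell_1=\Delta$ and the whole circle $|s|=\Delta$ is a cut.
Its interior on the second sheet is then disconnected from the threshold, and nothing is lost by removing it.

We introduce the squared momentum $\nu$ and a rational function $Q$ of degree three,
\begin{equation}
 \nu(s)=\frac14\Bigl(s-2m^2-2m'^2+\frac{\Delta^2}s\Bigr)\,,\qquad Q(x)=x+\frac{2\mu x}{x^2-1}\,,\qquad0<\mu<\frac12\,.
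\end{equation}
The critical points of $Q$ are $\pm x_-$ and $\pm x_+$, where $x_\pm=\bigl(1+\mu\pm\sqrt{\mu^2+4\mu}\bigr)^{1/2}$.
We set $v_\pm=Q(x_\pm)$ and fix $\mu$ by the algebraic condition
\begin{equation}\label{eq:mu}
 \Bigl(\frac{v_+-v_-}{v_++v_-}\Bigr)^2=\frac{\Delta}{m^2}\,\frac{1}{1+m'^2/\nu(\Lambda)}\,.
\end{equation}
There is then a M\"obius map $V$ that takes $(-m^2,-m'^2,0,\nu(\Lambda))$ to $(-v_+,-v_-,v_-,v_+)$.
The Riemann map of $X_K$ is given by
\begin{equation}\label{eq:circular}
 Q(x)=V\bigl(\nu(s)\bigr)\,,\qquad u=\sqrt{\frac{(x-x_a)(x_--x_b)}{(x-x_b)(x_--x_a)}}\,,\qquad\hat w=\frac{u_0-u}{u_0+u}\,.
\end{equation}
Here, $x_a$ is the real (possibly infinite) solution of $Q(x_a)=V(\infty)$ with $|x_a|\ge x_+$, while $x_b\in(x_-,1)$ solves $Q(x_b)=V(\nu(\ell_1))$.

The first relation in Eq.~\eqref{eq:circular} is a cubic equation for $x$.
For $\Im s>0$ on the physical sheet, one takes the root with $\Im x>0$; inside the circle there are two such roots, and one takes that with $\Re x<0$.
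For $\Im s<0$ on the second sheet, one takes the root with $\Im x>0$ and $\Re x>0$.
All other points follow by continuity and complex conjugation.
The derivation is given in Appendix~\ref{app:unequal}.
The variable $\hat w$ is the unequal-mass counterpart of $\psi$, and of $\zeta$ if $\Lambda=\infty$.

\section{Conclusions \& outlook}
\label{sec:conclusions}

We have mapped all $2^N$ sheets generated by $N$ two-particle thresholds into one disc, using only $N+1$ square roots.
The map contains $\zeta$ and $\psi$ as its simplest cases.
For two channels, it turns the inelastic region and the sheets $(22)$ and $(12)$ into regions of geometric convergence, and it lowers the expansion parameter throughout the disc of $\psi$.
For three or more channels, it accounts for every threshold and every real LHC without recourse to elliptic or higher functions.
Complex cuts require one additional planar map, and a single channel with a circular cut only requires the solution of a cubic equation.

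Our results concern the domain and the asymptotic rate of convergence.
We have not performed fits, and the truncation order needed in practice remains to be determined.
Natural first applications are the scalar pion and kaon FFs up to and beyond the $\eta\eta$ threshold, and the $K\pi$ FFs in $\tau$ decays.
Two theoretical questions also remain.
The constant $C_R$ in Eq.~\eqref{eq:error} involves the FF on unphysical sheets, and we have not bounded it from first principles.
In addition, thresholds with three or more particles can so far only be accommodated by placing $\Lambda$ at or below them.

\appendix

\section{Uniformisation of the cut surface}
\label{app:map}

Let $X_k$ be the surface defined by Eq.~\eqref{eq:X} with only the momenta $q_k,\dots,q_N$ retained and the $\ell_j$ unchanged.
Thus $X_1=X$ and $X_{N+1}=\CC\setminus[\Lambda,\infty)$.
We prove the following statements by descending induction on $k=N,\dots,1$.
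\begin{itemize}
 \item[(a)] $y_k$ maps $X_k$ biholomorphically onto the slit plane $P_k=\CC\setminus\bigl((-\infty,-\beta_k]\cup[\gamma_k,\infty)\bigr)$, where $0<\beta_k<\gamma_k\le\infty$.
 \item[(b)] On the physical sheet, $y_k$ decreases strictly from $\gamma_k$ to $0$ as $s$ runs from $-\infty$ to $s_k$.
 \item[(c)] $y_k$ obeys the sign rule stated below Eq.~\eqref{eq:recursion}.
\end{itemize}

\paragraph{The threshold occurs only once.}
Let $s\le s_k$ be real.
For $j>k$, we have $s\le s_{j-1}\le\ell_j$, so the negative value of $q_j$ is excluded by Eq.~\eqref{eq:X}.
Hence $X_{k+1}$ has exactly one point over $s$, and it lies on the physical sheet.
We denote this half-line by $L$.
In particular, the function $s_k-s$ has exactly one zero on $X_{k+1}$, and this zero is simple.

\paragraph{The radicand.}
Define on $X_{k+1}$
\begin{equation}
 f_N=\frac{s_N-s}{1-s/\Lambda}\,,\qquad f_k=\frac{y_{k+1}-\alpha_{k+1}}{y_{k+1}+\beta_{k+1}}\quad\text{for }k<N\,.
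\end{equation}
For $k=N$, this M\"obius map takes $X_{N+1}$ onto $\CC\setminus[\gamma_N^2,\infty)$, with $\gamma_N^2=\Lambda$.
For $k<N$, statement (b) for $k+1$ gives $0<\alpha_{k+1}<\gamma_{k+1}$.
The complement of $P_{k+1}$ in the Riemann sphere is the real arc from $\gamma_{k+1}$ through $\infty$ to $-\beta_{k+1}$.
The M\"obius map sends it to $[\gamma_k^2,\infty]$, where
\begin{equation}
 \gamma_k^2=\frac{1-\alpha_{k+1}/\gamma_{k+1}}{1+\beta_{k+1}/\gamma_{k+1}}\in(0,1]\,.
\end{equation}
In both cases, $f_k$ thus maps $X_{k+1}$ biholomorphically onto $\CC\setminus[\gamma_k^2,\infty)$.
Along $L$, it decreases from $\gamma_k^2$ to $0$.
Being injective, it is real and non-negative nowhere else.

\paragraph{The square root.}
The functions $f_k$ and $s_k-s$ have the same single simple zero.
Their ratio is therefore holomorphic and free of zeros on the simply connected surface $X_{k+1}$, and it is positive on $L$.
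It has a holomorphic square root $r_k$ that is positive on $L$.
On the double cover
\begin{equation}
 \tilde X_k=\bigl\{(p,q_k):\ p\in X_{k+1}\,,\ q_k^2=s_k-s\bigr\}\,,
\end{equation}
we define $y_k=q_k\,r_k(p)$, so that $y_k^2=f_k$.
This function maps $\tilde X_k$ biholomorphically onto $\CC\setminus\bigl((-\infty,-\gamma_k]\cup[\gamma_k,\infty)\bigr)$, because it has the inverse $p=f_k^{-1}(y_k^2)$, $q_k=y_k/r_k(p)$.

It is real exactly over $L$, i.e., exactly where $q_k$ is real, and there $y_k=\operatorname{sgn}(q_k)\sqrt{f_k}$.
This proves (b) and the real case of (c).
It also shows that $\Im q_k$ has a constant sign in each of the two half-planes $\Im y_k\gtrless0$.
Since $\d q_k/\d y_k>0$ at $y_k=0$, this is the sign of $\Im y_k$, which completes (c).

\paragraph{The left-hand cut.}
The surface $X_k$ is obtained from $\tilde X_k$ by deleting the points with $q_k<0$ and $s\le\ell_k$.
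They lie over $L$, and their image is the interval $(-\gamma_k,-\beta_k]$.
This proves (a) and completes the induction.

\paragraph{The last step.}
The radicand in Eq.~\eqref{eq:w} maps $P_1$ onto $\CC\setminus(-\infty,0]$.
Hence $u$ maps $X$ onto the right half-plane, with $u_0>0$, and $w$ maps it onto the unit disc.
Solving each step for its argument gives Eq.~\eqref{eq:inverse}.
This is a composition of one M\"obius map and $N+1$ rational maps of degree two, and so has degree $2^{N+1}$.

\paragraph{Cuts that are not interlaced.}
Suppose that $\lambda_k<s_{k-1}$ for some $k$, and let $X'$ be defined as in Eq.~\eqref{eq:X}, with every $\ell_j$ replaced by $\lambda_j$.
With $a^2=s_k-s_{k-1}$, consider the closed curve
\begin{equation}
 s=s_{k-1}+a^2\sin^2\theta\,,\qquad q_{k-1}=ia\sin\theta\,,\qquad q_k=a\cos\theta\,,\qquad0\le\theta\le2\pi\,,
\end{equation}
on which the other momenta take their physical values.
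It lies in $X'$, since $s>\lambda_k$.
The differential $\d s/(q_{k-1}q_k)$ is holomorphic on $X'$, and equals $-2i\,\d\theta$ along the curve.
Its integral does not vanish, so $X'$ is not simply connected.
The surface with only its actual cuts removed is thus a disc if and only if Eq.~\eqref{eq:interlaced} holds.

\section{Continuation to the unphysical sheets}
\label{app:continuation}

Let $s\in(s_1,\Lambda)$ be different from the thresholds, and let $O$ be the set of open channels.
At $s$, the lower rim of the sheet $A$ is joined to the upper rim of the sheet $A'=(A\cup O)\setminus(A\cap O)$.
If this point belongs to $X$, then $s>\lambda_j$ for all $j\in A\cup O$, so that Eq.~\eqref{eq:unitarity} applies to these columns of $t$.
We claim that
\begin{equation}\label{eq:jump}
 M_{A'}^+=G\,M_A^-\,.
\end{equation}
Indeed, $Ge_j=e_j+2i\sigma_jt_j^+$ for $j\in O$, and $Ge_j=e_j$ otherwise.
The $j$-th column of the right-hand side is therefore
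\begin{equation}
 \begin{array}{ll}
  Ge_j=e_j & \text{if }j\notin A,\ j\notin O\,,\\[2pt]
  Ge_j=e_j-2\bar\sigma_j^+t_j^+ & \text{if }j\notin A,\ j\in O\,,\\[2pt]
  G(e_j-2\bar\sigma_jt_j^-)=e_j-2\bar\sigma_jt_j^+ & \text{if }j\in A,\ j\notin O\,,\\[2pt]
  G(e_j-2i\sigma_jt_j^-)=e_j & \text{if }j\in A,\ j\in O\,,
 \end{array}
\end{equation}
which in each case is the $j$-th column of $M_{A'}^+$.

Schwarz reflection gives $M_O^-=G^*$, so Eq.~\eqref{eq:jump} with $A=O$ reads $GG^*=1$.
Hence $\det G=e^{2i\delta}$, with a real, locally H\"older-continuous phase $\delta$ that vanishes at $s_1$ and is bounded by (iii).
We introduce the inverse Omn\`es function~\cite{Omnes}
\begin{equation}
 D(s)=\exp\Bigl(-\frac s\pi\int_{s_1}^\Lambda\frac{\d s'}{s'}\,\frac{\delta(s')}{s'-s}\Bigr)\,.
\end{equation}
By the Plemelj formulae for H\"older-continuous densities~\cite{Muskhelishvili}, it is continuous and non-zero up to both rims of $[s_1,\Lambda)$, and satisfies $D^+\det G=D^-$.
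On the sheet $A$, we define
\begin{equation}
 d_A=D\det M_A\,,\qquad n_A=D\,\operatorname{adj}(M_A)\,F\,,
\end{equation}
where $\operatorname{adj}$ denotes the adjugate matrix.
Equations~\eqref{eq:unitarity} and~\eqref{eq:jump}, together with the identity $\operatorname{adj}(GM)\,G=\det G\,\operatorname{adj}(M)$, give
\begin{equation}
 d_{A'}^+=d_A^-\,,\qquad n_{A'}^+=n_A^-\,.
\end{equation}

The $d_A$ and $n_A$ therefore combine into functions $d$ and $n$ on $X$.
By (i) and (ii), these are holomorphic away from $s\in[s_1,\Lambda)$, up to bound-state poles.
They are continuous across the intervals between the thresholds, and hence holomorphic there by Morera's theorem.
They are bounded near the thresholds, which are therefore removable singularities.
Finally, $X$ is connected by Appendix~\ref{app:map}, and $d=D\neq0$ on the physical sheet.
Thus $n/d$ is a meromorphic continuation of $F$ to $X$, and it is given by Eq.~\eqref{eq:FA}.

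Both $F$ and $d$ are real for $s<s_1$ on the physical sheet, which $w$ maps to a real interval.
This implies $F_i(w^*)=F_i(w)^*$ and $d(w^*)=d(w)^*$, and completes the proof of the theorem.

\section{Transformations for unequal masses}
\label{app:unequal}

\paragraph{Simple connectivity.}
Since $\Re q_j\ne0$ for $s\in K_j$, the deleted set $E=X\setminus X_K$ is closed in $X$.
It contains no point with real $s$.
In each open half-plane of a sheet $A\ne\emptyset$, it coincides with $K_j$, where $j=\max A$.
By assumption, each half-plane remains connected after the deletion.
Every point of $X$ at which half-planes are joined has a neighbourhood in $X_K$.
As $X$ is connected, so is $X_K$.

Suppose that $w(X_K)$ were not simply connected.
Its complement in the Riemann sphere, $w(E)\cup\{|w|\ge1\}$, would then be disconnected, and $E$ would have a non-empty, compact, relatively open subset.
Intersecting with a suitable half-plane, and conjugating if necessary, we would obtain such a subset of $K_j\cap\{\Im s>0\}$ for some $j$.
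The complement of $\{\Im s>0\}\setminus K_j$ in the sphere would then be disconnected, contrary to our assumption.

\paragraph{The parameter $\boldsymbol\mu$.}
We have $Q'(x)=1-2\mu(x^2+1)/(x^2-1)^2$.
For $0<\mu<1/2$, its four zeros are real and simple, with $0<x_-<1<x_+$.
As $Q$ increases on $(0,x_-)$, it follows that $0<v_-<x_-<x_+<v_+$.
The ratio $v_-/v_+$ tends to 1 for $\mu\to0$ and to 0 for $\mu\to1/2$.
The right-hand side of Eq.~\eqref{eq:mu} lies in $(0,1)$, so a solution $\mu$ exists.
The two sides of that equation are the cross-ratios of the two quadruples that define $V$.
Hence $V$ exists, and since both quadruples are real and increasing, it preserves the upper half-plane.

\paragraph{The circular cut.}
Let $X^+$ be the half of $X_K$ with $\Im q_1<0$.
It consists of three pieces, each of which the Joukowski function $\nu$ maps bijectively onto a half-plane.
\begin{itemize}
 \item The region $\Im s>0$, $|s|>\Delta$ of the physical sheet is mapped onto $\Im\nu>0$.
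 \item The region $\Im s>0$, $|s|<\Delta$ of the physical sheet is mapped onto $\Im\nu<0$. It is joined to the first piece along $-m^2<\nu<-m'^2$.
 \item The region $\Im s<0$, $|s|>\Delta$ of the second sheet is mapped onto $\Im\nu<0$. It is joined to the first piece along $0<\nu<\nu(\Lambda)$.
\end{itemize}
In the variable $V(\nu)$, the domain $X^+$ is thus an upper half-plane with two lower half-planes attached along $(-v_+,-v_-)$ and $(v_-,v_+)$.

The function $Q$ gives the half-plane $\Im x>0$ the same structure.
It has no pole or critical point there.
The set $\Im Q=0$ therefore consists of disjoint smooth arcs, on which $Q$ is strictly monotonic.
These can only end at the four simple critical points, and exactly one ends at each of them.
Moreover,
\begin{equation}
 \Im Q(x)=\Im x\,\Bigl(1-\frac\mu{|x-1|^2}-\frac\mu{|x+1|^2}\Bigr)
\end{equation}
is positive on the imaginary axis and negative near $x=\pm1$.
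There are consequently two arcs.
They join $-x_+$ to $-x_-$ and $x_-$ to $x_+$, and are mapped onto $(-v_+,-v_-)$ and $(v_-,v_+)$.
They divide the half-plane into three regions.
The function $Q$ maps the middle one properly onto the upper half-plane, and the other two onto the lower one.
Counting the preimages of a non-real value in these regions and their mirror images shows that the three degrees add up to $\deg Q=3$.
Each of the three maps is therefore bijective.

Identifying corresponding pieces through $Q(x)=V(\nu(s))$ defines a conformal map $x$ from $X^+$ onto $\Im x>0$, with the choice of roots stated below Eq.~\eqref{eq:circular}.
The domain $X^+$ is joined to its mirror image along the line of real $q_1$.
This line runs from $s=-\infty$ to $s_1$ on the physical sheet, and back to $\ell_1$ on the second sheet.
By Schwarz reflection across it, $x$ extends to a conformal map of $X_K$ onto the sphere minus a closed arc of the extended real axis.
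The ends of this arc are the images $x_a$ and $x_b$ of the ends of the line, which lie on the real boundaries of the middle and the right region, respectively.
The threshold is mapped to $x_-$.
The radicand in Eq.~\eqref{eq:circular} sends $(x_a,x_-,x_b)$ to $(0,1,\infty)$, and hence the image of $X_K$ onto $\CC\setminus(-\infty,0]$.
It follows that $\hat w$ maps $X_K$ conformally onto the unit disc.

\end{document}
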